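\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\cH{{\mathcal H}}
\def\K{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cE{{\mathcal E}}
\def\U{{\mathcal U}}
\def\I{{\mathcal I}}
\def\wm{\widetilde m}
\def\wrho{\widetilde\rho}
\def\G{\widehat\Gamma}

\begin{document}
\title[Multiplicity functions of GMRAs]{The multiplicity functions of\\ generalized multiresolution analyses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generalized multiresolution analysis (GMRA) has a multiplicity function $m$ and a complementary multiplicity function $\wm$. Baggett, Larsen, Merrill, Packer and Raeburn built GMRAs from bounded functions $m$ which satisfy a consistency condition and a local condition at the identity. We determine exactly which pairs $(m,\wm)$ occur, allowing infinite values. For Haar measure and a dilation of index $N$, the conditions are the consistency equation and the identity $\int\wm=(N-1)\int m$, which does not always follow from it. We solve the same problem for every injective endomorphism of a countable abelian group and every invariant probability measure on its dual. For bounded multiplicity we solve it with no assumption on the spectral measure, and for nonabelian groups too.
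\end{abstract}

\maketitle

\section*{Introduction}

In a generalized multiresolution analysis (GMRA) $\{V_n\}$, an abelian group $\Gamma$ of translations acts on the core space $V_0$ and on the wavelet space $W_0=V_1\ominus V_0$. These two representations are described by multiplicity functions $m$ and $\wm$ on $\G$, which are linked by a consistency equation \cite{bmm}. Baggett, Larsen, Merrill, Packer and Raeburn \cite{blmpr} asked which pairs $(m,\wm)$ occur. Their main result \cite[Theorem~3]{blmpr} says that a consistent pair occurs if $m$ is bounded and some positive integer $a$ satisfies $m-\wm\leq a\leq m$ near the identity. The underlying measure there is Haar measure, and the dilation comes from an endomorphism $\alpha$ of finite index $N$ with $\bigcap_n\alpha^n(\Gamma)=\{0\}$.

Multiplicity functions in $L^2(\R^d)$ had been characterized earlier \cite{bm,brs,br}. Later work on abstract Hilbert spaces concentrated on filters. The low-pass condition was weakened in \cite{blprr,bfmp1}, and Baggett, Furst, Merrill and Packer proved that, if $m$ is finite on a set of positive measure, the isometry associated to a filter is pure exactly when it has no eigenvector \cite{bfmp1}. In \cite{bfmp2} they classified GMRAs with Haar measure and finite $m$ by their filters. They also state there that the consistency inequality is sufficient for such $m$; their construction takes a filter with a pure isometry as input. The consistency equation for more general dynamical systems is studied in \cite{dj}, and examples with singular spectral measures were announced in \cite{bmp}.

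We give a complete answer to the question in the setting of \cite{blmpr} (Theorem~\ref{classical}). There is exactly one restriction besides consistency, namely $\int\wm=(N-1)\int m$. It is an independent condition precisely when $m\equiv\infty$, the case which the eigenvector criterion does not reach. For orthonormal wavelets in $L^2(\R^d)$ this identity is well known \cite{brs,rs}, but the formula behind it fails for general GMRAs (Example~\ref{averaging}). We then remove the remaining hypotheses in two ways. Theorem~\ref{main} characterizes the pairs $(m,\wm)$ for an arbitrary injective endomorphism and an arbitrary invariant probability measure. Theorem~\ref{bounded} keeps the bounded multiplicity of \cite{blmpr}, and gives a necessary and sufficient condition for arbitrary spectral measures and arbitrary countable groups.

The theorems are stated in \S\ref{secstate}. In \S\ref{secpure} we recall how GMRAs correspond to pure isometries, and give two perturbation arguments which produce such isometries. The theorems are proved in \S\ref{secproof}, except for one inequality (Theorem~\ref{mass}). That inequality comes from the concavity of log-determinants of Gram matrices, and occupies \S\ref{secdet}. Examples follow in \S\ref{secex}.

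\subsection*{Notation and standing assumptions}
Unless we say otherwise, $\Gamma$ is a countable abelian group and $\alpha$ is an injective endomorphism of $\Gamma$, whose range has index $N\leq\infty$. We write $T$ for the dual map $\omega\mapsto\omega\circ\alpha$ of $\G$, and fix a $T$-invariant Borel probability measure $\lambda$ on $\G$. A Borel set $E$ is \emph{invariant} if $T^{-1}E=E$, and $\I$ is the $\sigma$-algebra of invariant sets. If one of $E$, $T^{-1}E$ contains the other up to a null set, then $E$ agrees with an invariant set up to a null set.

By the \emph{classical setting} we mean that of \cite{blmpr}: $\lambda$ is Haar measure, $1<N<\infty$, and $\bigcap_n\alpha^n(\Gamma)=\{0\}$. Then $T$ is ergodic, because the Fourier coefficients of an invariant function are supported in every $\alpha^n(\Gamma)$.

Representations are unitary and act on separable Hilbert spaces. We use the convention $0\cdot\infty=0$.

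\section{Realizable pairs and the main theorems}\label{secstate}

Let $\pi$ be a representation of $\Gamma$ on $\cH$, and let $\delta$ be a unitary with $\delta^{-1}\pi_\gamma\delta=\pi_{\alpha(\gamma)}$. A \emph{GMRA} is an increasing sequence of closed subspaces $V_n=\delta^nV_0$, $n\in\Z$, with dense union and trivial intersection, such that $V_0$ is $\pi$-invariant. Then $W_0=V_1\ominus V_0$ is also $\pi$-invariant, and $V_0=\bigoplus_{n\geq1}W_{-n}$, where $W_n=\delta^nW_0$. A pair of representations $(\rho,\wrho)$ is \emph{realizable} if there is a GMRA with $\pi|_{V_0}\cong\rho$ and $\pi|_{W_0}\cong\wrho$. These definitions make sense for any group.

For a Borel function $m:\G\to\{0,1,\dots,\infty\}$, put $\sigma_i=\{m\geq i\}$, and let $\rho_m$ be the representation on
\[
\K_m=\bigoplus_{i\geq1}L^2(\sigma_i,\lambda)\subset L^2(\lambda;\ell^2)
\]
in which $\gamma$ acts as multiplication by $\omega(\gamma)$. Every representation whose spectral measure is absolutely continuous with respect to $\lambda$ is equivalent to $\rho_m$ for an essentially unique $m$, its \emph{multiplicity function}. Subrepresentations correspond to measurable fields of subspaces, and intertwining operators to essentially bounded measurable fields of operators. We call $(m,\wm)$ \emph{realizable} if $(\rho_m,\rho_{\wm})$ is.

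\begin{theorem}\label{classical}
In the classical setting, a pair of Borel functions $m,\wm:\G\to\{0,1,\dots,\infty\}$ is realizable if and only if
\begin{equation}\label{cons}
m(\omega)+\wm(\omega)=\sum_{T\zeta=\omega}m(\zeta)\quad\text{for almost all $\omega$}
\end{equation}
and
\begin{equation}\label{integral}
\int\wm\,d\lambda=(N-1)\int m\,d\lambda\quad\text{in $[0,\infty]$.}
\end{equation}
Equation \eqref{integral} follows from \eqref{cons} unless $m=\infty$ almost everywhere. In particular, $m$ is the multiplicity function of a GMRA if and only if $m(\omega)\leq\sum_{T\zeta=\omega}m(\zeta)$ almost everywhere.
\end{theorem}

For general $\alpha$ and $\lambda$, we disintegrate $\lambda=\int\lambda_\omega\,d\lambda(\omega)$, where $\lambda_\omega$ is a probability measure on $T^{-1}\{\omega\}$, and define
\[
J(\zeta)=\frac1{\lambda_{T\zeta}(\{\zeta\})}\in[1,\infty],
\qquad
m^\alpha(\omega)=\int mJ\,d\lambda_\omega .
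\]
For Haar measure we have $J\equiv N$, and if $N$ is finite then $m^\alpha$ is the right-hand side of \eqref{cons}. In general there is a decomposition
\begin{equation}\label{fibres}
\K_m=\int^\oplus\cE_\omega\,d\lambda(\omega),\qquad
\cE_\omega=\bigoplus_iL^2(\sigma_i,\lambda_\omega),
\end{equation}
and $\alpha(\gamma)$ acts on $\cE_\omega$ as the scalar $\omega(\gamma)$. We have $\dim L^2(\sigma_i,\lambda_\omega)=\int_{\sigma_i}J\,d\lambda_\omega$, since each atom contributes $1$ to both sides and a nonzero continuous part makes both infinite. Therefore
\begin{equation}\label{twist}
\rho_m\circ\alpha\cong\rho_{m^\alpha}.
\end{equation}

\begin{theorem}\label{main}
Let $\alpha$ be any injective endomorphism of $\Gamma$, and let $\lambda$ be any $T$-invariant probability measure. A pair of Borel functions $m,\wm:\G\to\{0,1,\dots,\infty\}$ is realizable if and only if
\begin{itemize}
\item[(a)] $m+\wm=m^\alpha$ almost everywhere;
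\item[(b)] $\int_E(J-1)m\,d\lambda\leq\int_E\wm\,d\lambda$ for every invariant set $E$; and
\item[(c)] if $\wm=0$ almost everywhere on an invariant set, then $m=0$ almost everywhere on that set.
\end{itemize}
\end{theorem}

Recall that a representation is \emph{multiplicity-free} if its commutant is abelian. A representation of an abelian group has bounded multiplicity exactly when it is a finite direct sum of multiplicity-free representations. For these no reference measure is needed.

\begin{theorem}\label{bounded}
Let $\alpha$ be an injective endomorphism of a countable group $\Gamma$, not necessarily abelian. Let $\rho$ and $\wrho$ be representations of $\Gamma$, and suppose that $\rho$ is a finite direct sum of multiplicity-free representations. Then $(\rho,\wrho)$ is realizable if and only if
\begin{itemize}
\item[(i)] $\rho\circ\alpha\cong\rho\oplus\wrho$; and
\item[(ii)] the ranges of the intertwining operators from $\wrho$ to $\rho\circ\alpha^n$, for $n\geq1$, together span a dense subspace of the space of $\rho$.
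\end{itemize}
\end{theorem}

\begin{remark}
For abelian $\Gamma$, one case is not covered by these theorems: the multiplicity is unbounded and, at the same time, the spectral measure is not dominated by any invariant probability measure. We do not have a characterization in that case.
\end{remark}

\section{Construction of pure isometries by perturbation}\label{secpure}

Until we reach Proposition~\ref{tower}, $\Gamma$ need not be abelian. Let $\rho$ and $\wrho$ be representations on $\K$ and $\cL$, and let $\U$ be the set of unitaries $U:\K\to\K\oplus\cL$ which intertwine $\rho\circ\alpha$ and $\rho\oplus\wrho$. For any operator $U:\K\to\K\oplus\cL$ we write $Uf=(A_Uf,C_Uf)$, and drop the subscript when $U$ is fixed. If $U\in\U$, then $A^*$ and $C^*$ are isometries with complementary orthogonal ranges, and
\begin{equation}\label{energy}
\|f\|^2=\sum_{n\geq0}\|CA^nf\|^2+\phi_f(U),\quad\text{where}\quad
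\phi_f(U):=\lim_{n\to\infty}\|A^nf\|^2 .
\end{equation}
We call $U$ \emph{pure} if $\phi_f(U)=0$ for all $f$. This says that $A^*$ is a pure isometry, that is, $\bigcap_nA^{*n}\K=\{0\}$. The next lemma is a form of the constructions in \cite[Theorem~5]{blmpr} and \cite[\S3]{bfmp2}.

\begin{lemma}\label{reduction}
The pair $(\rho,\wrho)$ is realizable if and only if $\U$ has a pure element.
\end{lemma}

\begin{proof}
Given a GMRA, take $U=\delta|_{V_0}:V_0\to V_0\oplus W_0$. Then $A^{*n}V_0=V_{-n}$, so $U$ is pure. Conversely, given a pure $U$, let
\[
\cH=\K\oplus\cL\oplus\cL\oplus\cdots,\qquad
\pi=\rho\oplus\wrho\oplus(\wrho\circ\alpha)\oplus(\wrho\circ\alpha^2)\oplus\cdots,
\]
and $\delta(f,g_0,g_1,\dots)=(Af,Cf,g_0,g_1,\dots)$. Then $\delta$ is unitary and $\delta\pi_{\alpha(\gamma)}=\pi_\gamma\delta$. For $n\geq0$, the space $\delta^n\K$ is the sum of the first $n+1$ summands, and $\delta^{-n}\K=A^{*n}\K$. So $\{\delta^n\K\}$ is the required GMRA.
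\end{proof}

For the rest of this section we assume $\U\neq\emptyset$, and give $\U$ the strong operator topology. It is homeomorphic to the unitary group of the commutant of $\rho\oplus\wrho$, so it is a Polish space. Each $\phi_f$ is an infimum of continuous functions. It is therefore upper semicontinuous, and its points of continuity form a comeagre set. Put
\[
\K_{\mathrm{gen}}=\{f\in\K:\phi_f=0\text{ on a comeagre subset of }\U\}.
\]
For each $U$, the set $\{f:\phi_f(U)=0\}$ is a closed subspace. Taking countable intersections of comeagre sets, we see that $\K_{\mathrm{gen}}$ is a closed subspace, and that \emph{if $\K_{\mathrm{gen}}=\K$, then the pure elements are comeagre in $\U$}. In particular, they exist.

Let $W^*(\Gamma)=C^*(\Gamma)^{**}$ be the enveloping von Neumann algebra. The endomorphism $\alpha$ and all representations of $\Gamma$ extend to normal unital homomorphisms on $W^*(\Gamma)$, and
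\begin{equation}\label{cov}
U\rho(\alpha(a))=(\rho\oplus\wrho)(a)U\quad\text{for $a\in W^*(\Gamma)$ and $U\in\U$.}
\end{equation}
If $\Gamma$ is abelian, then $W^*(\Gamma)$ contains the bounded Borel functions $a$ on $\G$. For these, $\alpha(a)=a\circ T$ and $\rho_m(a)$ is multiplication by $a$.

Our first argument averages over circles of unitaries near $U$, in the spirit of spectral averaging. At the centres of the circles, $A$ is replaced by a damped operator whose powers are easy to control.

\begin{prop}\label{circle}
Let $d$ be a central projection in $W^*(\Gamma)$. Suppose that the restriction of $\rho$ to $\rho(d)\K$ is a finite direct sum of representations, each equivalent to a subrepresentation of $\wrho$. Then $\K_{\mathrm{gen}}$ contains the range of
\[
p=\bigwedge_{k\geq1}\bigvee_{n\geq k}\rho(\alpha^n(d)).
\]
\end{prop}

\begin{proof}
Write $e=\rho(d)=e_1+\dots+e_c$, where the $e_i=b_i^*b_i$ are orthogonal projections and each $b_i:\K\to\cL$ is an intertwining partial isometry. Put $b_0=0$ and $e_0=0$. Let $f\in p\K$, and let $U$ be a point of continuity of $\phi_f$. It suffices to show that $\phi_f(U)=0$. Fix $k\geq0$, and put $g=A^kf$.

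Let $0<r<1$, $s=\sqrt{1-r^2}$ and $\beta(z)=(z+r)/(1+rz)$. For $|z|\leq1$, set $z_0=1$ and $z_1=\dots=z_c=z$. For $0\leq i\leq c$ define operators on $\K\oplus\cL$ by
\begin{gather*}
R_i=\begin{pmatrix}1-(1-r)e_i&-sb_i^*\\ sb_i&1-(1-r)b_ib_i^*\end{pmatrix},\\
v_i(z)=\begin{pmatrix}1+(\beta(z)-1)(e-e_i)&0\\0&1\end{pmatrix}
R_i\begin{pmatrix}1&0\\0&z_i\end{pmatrix}.
\end{gather*}
The operator $R_i$ is a rotation on $e_i\K\oplus b_i\K$ and the identity on the complement. So $U_{i,z}=v_i(z)U$ belongs to $\U$ when $|z|=1$. It is holomorphic in $z$ on a neighbourhood of the closed disc. Write $A_{i,z}$ and $C_{i,z}$ for its components.

Let $a=1-(1-r)d$ and $B=\rho(a)A$. At $z=0$ we have $A_{i,0}=B$ for every $i$, while $C_{0,0}=C$ and $C_{i,0}=sb_iA$ for $i\geq1$. Hence
\begin{equation}\label{loss}
\sum_{i=0}^c\|C_{i,0}h\|^2=\|Ch\|^2+s^2\|eAh\|^2=\|h\|^2-\|Bh\|^2\quad\text{for $h\in\K$.}
\end{equation}
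Since $d$ is central, the projections $\alpha^n(d)$ commute with one another, and \eqref{cov} gives
\[
B^ng=A^{n+k}\rho\big(\alpha^{k+1}(a)\cdots\alpha^{k+n}(a)\big)f .
\]
The joint spectral measure of the projections $\rho(\alpha^n(d))$ at $f$ is carried by the sequences in $\{0,1\}^\N$ with infinitely many $1$s. Each $1$ contributes a factor $r$ to the product, so $B^ng\to0$ by dominated convergence.

The functions $z\mapsto\|C_{i,z}A_{i,z}^ng\|^2$ are subharmonic. With $dz$ the normalized measure on the circle, \eqref{energy} and \eqref{loss} therefore give
\[
\sum_{i=0}^c\int_\T\big(\|g\|^2-\phi_g(U_{i,z})\big)\,dz
\geq\sum_{i=0}^c\sum_{n\geq0}\|C_{i,0}B^ng\|^2=\|g\|^2 .
\]
In other words,
\begin{equation}\label{gain}
\sum_{i=0}^c\int_\T\phi_g(U_{i,z})\,dz\leq c\|g\|^2 .
\end{equation}

Now let $r\to1$. For $z\in\T\setminus\{-1\}$ we have $(1\oplus\overline{z_i})U_{i,z}\to U$ in norm. The factor $1\oplus\overline{z_i}$ does not affect $A_{i,z}$, so $\phi_f(U_{i,z})\to\phi_f(U)$. Also
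\[
\big|\phi_g(U_{i,z})^{1/2}-\phi_f(U_{i,z})^{1/2}\big|\leq\|A^kf-A_{i,z}^kf\|\to0 .
\]
By dominated convergence, \eqref{gain} becomes $(c+1)\phi_f(U)\leq c\|A^kf\|^2$. Letting $k\to\infty$ gives $(c+1)\phi_f(U)\leq c\,\phi_f(U)$, and so $\phi_f(U)=0$.
\end{proof}

Proposition~\ref{circle} says nothing when $m$ is infinite and $\wm$ is finite. For that case we return to abelian $\Gamma$, take $\rho=\rho_m$ and $\wrho=\rho_{\wm}$, and use towers. The map $T$ is \emph{aperiodic} if its periodic points form a null set; by recurrence, $\lambda$ then has no atoms. Rokhlin's lemma for non-invertible maps says that if $T$ is aperiodic, then for all $H\in\N$ and $\varepsilon>0$ there is a Borel set $F$ such that $F,T^{-1}F,\dots,T^{-(H-1)}F$ are disjoint and their union has measure greater than $1-\varepsilon$ (see \cite{hs} or \cite[Theorem~1.2]{ac}).

\begin{prop}\label{tower}
Suppose that $T$ is aperiodic, and that $\int_E\wm\,d\lambda=\infty$ for every invariant set $E$ of positive measure. Then $\K_{\mathrm{gen}}=\K$.
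\end{prop}

\begin{proof}
Fix $U\in\U$, $f\in\K$ and $\varepsilon>0$. We shall find a unitary field $v$ on $\K\oplus\cL$, a Borel set $\Omega$ and an integer $H$ such that
\begin{equation}\label{goal}
\lambda(\{v\neq1\})<2\varepsilon,\qquad\lambda(\Omega)>1-3\varepsilon,\qquad A_{vU}^H(\chi_\Omega f)=0 .
\end{equation}
Then $vU\to U$ strongly and $\phi_f(vU)\to0$ as $\varepsilon\to0$. So the open sets $\{\phi_f<1/n\}$ are dense, and $f\in\K_{\mathrm{gen}}$.

We first choose the set where $U$ will be changed. Take a tower $P_i=T^{-i}P_0$, $0\leq i<k$, with $k>1/\varepsilon$, whose complement $P_k$ has measure less than $\varepsilon$. By hypothesis $\mathbb E(\wm\,|\,\I)=\infty$ almost everywhere. So $\G$ has a partition into invariant sets $E_0,\dots,E_k$ such that $\mathbb E(\chi_{P_i}\wm\,|\,\I)=\infty$ almost everywhere on $E_i$. Let $P=\bigcup_i(P_i\cap E_i)$. Then $\mathbb E(\chi_P\wm\,|\,\I)=\infty$ almost everywhere. Since $\lambda(P_i\cap E_i)=\lambda(P_0\cap E_i)$ for $i<k$, we have $\lambda(P)\leq\lambda(P_0)+\lambda(P_k)<2\varepsilon$.

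Put $w=\chi_P\min(\wm,R)$, where the integer $R$ is so large that $\mathbb E(w\,|\,\I)>1$ on a set of measure greater than $1-\varepsilon$. By the pointwise ergodic theorem, there is $l_0\geq1$ such that the inequalities
\begin{equation}\label{room}
\sum_{j=1}^lw(T^j\omega)\geq l
\end{equation}
hold for all $l\geq l_0$ on a set of measure greater than $1-\varepsilon$. Take a second tower $F_i=T^{-i}F_0$, $0\leq i<H$, with $H>l_0/\varepsilon$ and with measure greater than $1-\varepsilon$. The set
\[
\Omega=\bigcup_{1\leq l<H}\{\omega\in F_l:\text{\eqref{room} holds}\}
\]
has measure greater than $1-3\varepsilon$. For $0\leq i<l<H$ let
\[
D_{i,l}=\Big\{\omega\in F_i:\sum_{j=1}^iw(T^j\omega)<l\leq\sum_{j=0}^iw(T^j\omega)\Big\}.
\]
A point $\omega\in F_i$ lies in at most $w(\omega)$ of these sets. A point $\omega\in F_l$ lies in $T^{-(l-i)}D_{i,l}$ exactly when $i$ is the least index with $\sum_{j=l-i}^lw(T^j\omega)\geq l$. Thus $\Omega$ is the disjoint union of the sets $T^{-(l-i)}D_{i,l}$.

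We now define $v$ on $F_i$, together with vectors $g_{i,l}\in\K$ supported in $F_i$ for $i\leq l<H$, by downward induction on $i$. Put $g_{l,l}=\chi_{F_l}f$ for all $l$, and put $v=1$ on $F_{H-1}$ and off the tower. Suppose that the $g_{i+1,l}$ have been defined. By \eqref{cov}, each $Ug_{i+1,l}$ is supported in $F_i$. At $\omega\in F_i$, the values of the sections
\[
\chi_{D_{i,l}}Ug_{i+1,l},\qquad i<l<H,
\]
span a subspace of finite dimension at most $w(\omega)\leq\wm(\omega)$. This field of subspaces is equivalent to a subfield of $\cL$. Since the dimensions are finite, the two orthogonal complements in $\K\oplus\cL$ have the same multiplicity function. So there is a measurable field of unitaries $v(\omega)$, $\omega\in F_i$, which carries these subspaces into the fibres of $\cL$, and we take $v(\omega)=1$ where $w(\omega)=0$. For $l>i$, let $g_{i,l}$ be the $\K$-component of $vUg_{i+1,l}$. It vanishes on $D_{i,l}$.

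When the induction is finished, we have $v=1$ off $P$ and $A_{vU}^{l-i}(\chi_{F_l}f)=g_{i,l}$. By \eqref{cov},
\[
A_{vU}^{l-i}\big(\chi_{T^{-(l-i)}D_{i,l}}f\big)=\chi_{D_{i,l}}g_{i,l}=0 .
\]
So $A_{vU}^H$ annihilates each of these pieces of $\chi_\Omega f$, which proves \eqref{goal}.
\end{proof}

\section{Proofs of the main theorems}\label{secproof}

\begin{proof}[Proof of Theorem~\ref{bounded}]
In a GMRA, $\delta|_{V_0}$ implements (i). The operator $\delta^{-n}|_{W_0}$ intertwines $\wrho$ with $\rho\circ\alpha^n$ and has range $W_{-n}$, so (ii) holds too.

Conversely, (i) says that $\U\neq\emptyset$. Let $q$ and $\widetilde q$ be the central supports of $\rho$ and $\wrho$ in $W^*(\Gamma)$. If $X$ intertwines $\wrho$ with $\rho\circ\alpha^n$, then $\rho(\alpha^n(\widetilde q))X=X$. So (ii) gives $\rho\big(\bigvee_{n\geq1}\alpha^n(\widetilde q)\big)=1$, that is, $q\leq\bigvee_{n\geq1}\alpha^n(\widetilde q)$. The central projection $d=\widetilde q\vee(1-q)$ therefore satisfies $\bigvee_{n\geq0}\alpha^n(d)=1$. Applying $\alpha^k$ gives $\bigvee_{n\geq k}\alpha^n(d)=1$ for every $k$.

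By the hypothesis on $\rho$, the projection $\rho(d)=\rho(\widetilde q)$ is a finite sum of abelian projections in the commutant of $\rho\oplus\wrho$. Each lies under $(\rho\oplus\wrho)(\widetilde q)$, which is the central carrier of the projection onto $\cL$. An abelian projection is subequivalent to any projection whose central carrier dominates it \cite[\S6.4]{kr}. So Proposition~\ref{circle} applies with $p=1$. Hence $\U$ has a pure element, and Lemma~\ref{reduction} completes the proof.
\end{proof}

The necessity of condition (b) in Theorem~\ref{main} rests on the following inequality, which we prove in \S\ref{secdet}.

\begin{theorem}\label{mass}
If $(m,\wm)$ is realizable, then $\int(J-1)m\,d\lambda\leq\int\wm\,d\lambda$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $E$ be an invariant set of positive measure. Replacing $\lambda$ by its normalized restriction to $E$ does not change $\lambda_\omega$ or $J$ on $E$. By \eqref{cov}, each $U\in\U$ maps $\chi_E\K$ onto $\chi_E(\K\oplus\cL)$, and a pure $U$ has a pure restriction.

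Suppose that $(m,\wm)$ is realizable. Then (a) follows from \eqref{twist}, and (b) follows from Theorem~\ref{mass} applied on $E$. If $\wm=0$ on $E$, then $A$ is unitary on $\chi_E\K$, so purity forces $\chi_E\K=\{0\}$. This is (c).

Now assume (a), (b) and (c). Let $X_1$ be an invariant set of largest measure on which $J=1$ almost everywhere. Let $X_2$ be the part of its complement where $\mathbb E(\wm\,|\,\I)=\infty$, and let $X_3$ be the rest of $\G$. A direct sum of GMRAs is a GMRA, so we may treat these three invariant sets separately. On each of them $\U\neq\emptyset$, by (a) and \eqref{twist}.

\emph{The set $X_1$.} Here $\lambda_{T\zeta}$ is the point mass at $\zeta$ for almost all $\zeta$, so $k^\alpha\circ T=k$ for every multiplicity function $k$. Thus (a) gives $m=m\circ T+\wm\circ T$, and hence $m\geq\sum_{n\geq1}\wm\circ T^n$. The points whose orbits visit $\{\wm>0\}$ only finitely often form an invariant set. By Poincar\'e recurrence $\wm=0$ almost everywhere on this set, and so $m=0$ there by (c). Elsewhere the sum is infinite. Therefore $m=\sum_{n\geq1}\wm\circ T^n$, and
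\[
\rho_m\cong\bigoplus_{n\geq1}\tau_n,\quad\text{where }\tau_n=\rho_{\wm\circ T^n}.
\]
By \eqref{twist}, $\tau_n\circ\alpha\cong\tau_{n-1}$. The direct sum of these equivalences is an element of $\U$ for which $A^n$ annihilates the $n$th summand. It is therefore pure.

\emph{The set $X_2$.} The set $\{\omega:T^n\omega=\omega\}$ is contained in its preimage, so it is invariant up to a null set. Since $T$ is injective on it, $J=1$ almost everywhere there, and it lies in $X_1$ up to a null set. So $T$ is aperiodic on $X_2$, and Proposition~\ref{tower} gives a pure element.

\emph{The set $X_3$.} This is a countable union of invariant sets on which $\wm$ is integrable. For $c\in\N$ let $D_c=\{\omega\in X_3:m(\omega)\leq c\,\wm(\omega)\}$. Let $E$ be the invariant set of points of $X_3$ whose orbits visit $\bigcup_cD_c$ only finitely often. We claim that $E$ is null.

If not, we may shrink $E$ to an invariant set of positive measure with $\int_E\wm\,d\lambda<\infty$. By recurrence, each $E\cap D_c$ is null. So almost everywhere on $E$ we have $m>0$, and $m=\infty$ wherever $\wm>0$. By (c), the set $E'=E\cap\{m=\infty\}$ has positive measure. If $\omega\in E\setminus E'$, then $m^\alpha(\omega)<\infty$ by (a), apart from a null set of $\omega$, and so $m$ is finite $\lambda_\omega$-almost everywhere. Hence $E'\subset T^{-1}E'$ up to a null set, and we may take $E'$ to be invariant. Now (b) forces $J=1$ almost everywhere on $E'$. This contradicts the choice of $X_1$, and proves the claim.

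So almost every orbit in $X_3$ visits some $D_c$, and by recurrence it visits that $D_c$ infinitely often. On $D_c$, the function $m$ is a sum of $c$ multiplicity functions bounded by $\wm$. Proposition~\ref{circle} with $d=\chi_{D_c}$ shows that $\K_{\mathrm{gen}}$ contains every vector supported in $\limsup_nT^{-n}D_c$. These sets increase to a conull subset of $X_3$. Hence $\K_{\mathrm{gen}}=\K$, and there is a pure element.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classical}]
Here $T$ is ergodic and $J\equiv N>1$. So (a) is \eqref{cons}, (b) says that $(N-1)\int m\leq\int\wm$, and (c) follows from (b). Assume \eqref{cons}. Integrating it gives $\int m+\int\wm=N\int m$. Thus (b) and \eqref{integral} both hold when $\int m<\infty$, and both say that $\int\wm=\infty$ when $\int m=\infty$. This proves the first assertion.

For the second, suppose that $m$ is finite on a set of positive measure and that $\int\wm<\infty$. We must show that $\int m<\infty$. By \eqref{cons},
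\[
m\circ T+\wm\circ T=m+s,\quad\text{where }s(\zeta)=\sum_{\eta\in\ker T,\ \eta\neq1}m(\zeta\eta).
\]
Thus $T^{-1}\{m<\infty\}\subset\{m<\infty\}$ up to a null set, and $m$ is finite almost everywhere by ergodicity. The functions
\[
\min(m,k)\circ T-\min(m,k)+\wm\circ T
\]
are nonnegative, have integral $\int\wm$, and converge to $s$ as $k\to\infty$. By Fatou's lemma, $(N-1)\int m=\int s\leq\int\wm<\infty$.

Finally, suppose that $m\leq m^\alpha$. Put $\wm=m^\alpha-m$ where $m$ is finite, and $\wm=\infty$ elsewhere. Then \eqref{cons} holds. So does \eqref{integral}, trivially if $m=\infty$ almost everywhere, and by the second assertion otherwise.
\end{proof}

\begin{remark}
The set $X_1$ is null in the classical setting. So the proofs show that, in the situations of Theorems~\ref{classical} and~\ref{bounded}, the set of pure elements of $\U$ is either empty or comeagre.
\end{remark}

\section{Gram determinants and the integral inequality}\label{secdet}

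We now prove Theorem~\ref{mass}. Let $\K=\K_m$ and $\cL=\K_{\wm}$, fix a pure $U\in\U$, and assume, as we may, that $\int\wm\,d\lambda<\infty$.

Recall the spaces $\cE_\omega$ from \eqref{fibres}. A linear map $Y:\C^k\to\cE_\omega$ has values $Y(\zeta):\C^k\to\ell^2$ for $\lambda_\omega$-almost all $\zeta$, and $Y^*Y=\int Y(\zeta)^*Y(\zeta)\,d\lambda_\omega(\zeta)$. For $t>0$ we define
\[
\Delta_t(Y)=\log\det(1+tY^*Y)-\int\log\det\big(1+tY(\zeta)^*Y(\zeta)\big)\,d\lambda_\omega(\zeta).
\]
We shall evaluate $\Delta_t$ on the negative dilates of generators of $\cL$. The dilation structure will give an upper bound, and purity a lower bound.

\begin{lemma}\label{monotone}
The function $\Delta_t$ is norm continuous on the maps from $\C^k$ to $\cE_\omega$. If $Z:\C^l\to\C^k$ is a contraction, then $0\leq\Delta_t(YZ)\leq\Delta_t(Y)$.
\end{lemma}

\begin{proof}
On positive semidefinite matrices, $h\mapsto\log\det(1+h)$ has gradient $(1+h)^{-1}$, so it is $1$-Lipschitz for the trace norm. Continuity of $\Delta_t$ follows from this and the Cauchy--Schwarz inequality.

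For the second inequality it suffices, by Jensen's inequality, to show that
\[
h\mapsto\log\det(1+h)-\log\det(1+Z^*hZ)
\]
is concave on positive semidefinite matrices. This follows from the classical concavity of Schur complements. Let $Vy=(Zy,(1-Z^*Z)^{1/2}y)$, which is an isometry into $\C^k\oplus\C^l$, and let $g=(1+h)\oplus1$. Then $V^*gV=1+Z^*hZ$. So our function is $\log\det S(g)$, where $S(g)$ is the Schur complement of $g$ on $(V\C^l)^\perp$:
\[
\langle S(g)x,x\rangle=\min_{y\in\C^l}\langle g(x+Vy),x+Vy\rangle .
\]
This formula shows that $S$ is concave for the order on matrices, and $\log\det$ is increasing and concave. Finally, taking $Z=0$ shows that $\Delta_t$ is nonnegative.
\end{proof}

Let $\epsilon_j\in\cL$ have $j$th coordinate $\chi_{\{\wm\geq j\}}$ and all other coordinates zero. Put
\[
\psi_{n,j}=A^{*n}C^*\epsilon_j\in\K\qquad(n\geq0,\ j\geq1),
\]
and fix Borel representatives. Let $I_M=\{(n,j):0\leq n\leq M,\ 1\leq j\leq M\}$. For almost every $\omega$, the restrictions of the $\psi_{n,j}$ to $T^{-1}\{\omega\}$ lie in $\cE_\omega$. Those indexed by $I_M$ are the columns of a map $\Psi_{M,\omega}:\C^{I_M}\to\cE_\omega$. By Lemma~\ref{monotone}, the numbers $\Delta_t(\Psi_{M,\omega})$ increase with $M$, and we call their limit $\Lambda_t(\omega)\in[0,\infty]$.

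\begin{lemma}\label{upper}
We have $\int\Lambda_t\,d\lambda\leq\log(1+t)\int\wm\,d\lambda$.
\end{lemma}

\begin{proof}
Let $G_M(\omega)$ be the Gram matrix of the vectors $\psi_{n,j}(\omega)\in\ell^2$, $(n,j)\in I_M$. Let $G_M'(\omega)$ be its principal submatrix with $n<M$. We have
\[
U\psi_{0,j}=(0,\epsilon_j)\quad\text{and}\quad U\psi_{n,j}=(\psi_{n-1,j},0)\ \text{ for $n\geq1$.}
\]
Since $U$ intertwines $\rho_m\circ\alpha$ with $\rho_m\oplus\rho_{\wm}$, it is a field of unitaries from $\cE_\omega$ to the fibre of $\K\oplus\cL$ at $\omega$. So $\Psi_{M,\omega}^*\Psi_{M,\omega}$ is the direct sum of $G_M'(\omega)$ and a projection of rank $\min(\wm(\omega),M)$. By interlacing, $\det(1+tG_M')\leq\det(1+tG_M)$. Therefore
\begin{multline*}
\Delta_t(\Psi_{M,\omega})\leq\wm(\omega)\log(1+t)+\log\det(1+tG_M(\omega))\\
-\int\log\det(1+tG_M)\,d\lambda_\omega .
\end{multline*}
The function $\log\det(1+tG_M)$ lies between $0$ and $t\operatorname{tr}G_M$, so it is integrable. The last two terms therefore cancel when we integrate in $\omega$, and monotone convergence finishes the proof.
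\end{proof}

The next lemma is the only place where purity is used.

\begin{lemma}\label{lower}
For almost every $\omega$, we have $\Delta_t(Y)\leq\Lambda_t(\omega)$ for all $t>0$, all $k$ and all isometries $Y:\C^k\to\cE_\omega$.
\end{lemma}

\begin{proof}
For a bounded operator $\Psi$ and $u>0$, completing the square gives
\begin{equation}\label{ridge}
\langle(1+u\Psi\Psi^*)^{-1}x,x\rangle=\min_y\big(\|x-\Psi y\|^2+u^{-1}\|y\|^2\big),
\end{equation}
with the minimum at $y=u\Psi^*(1+u\Psi\Psi^*)^{-1}x$. Fix $u\in\N$. As $M\to\infty$, the positive contractions $R_{M,\omega}=(1+u\Psi_{M,\omega}\Psi_{M,\omega}^*)^{-1}$ decrease strongly to a measurable field $R_\omega$. Let $R$ be the corresponding operator on $\K=\int^\oplus\cE_\omega\,d\lambda$.

Let $f\in\K$, and let $g_{n,j}$ be the $j$th coordinate of $CA^nf$. Since $U$ is pure, $f=\sum_nA^{*n}C^*CA^nf$. By \eqref{cov} and \eqref{energy}, this gives an orthogonal expansion
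\[
f=\sum_{n,j}(g_{n,j}\circ T^{n+1})\psi_{n,j},\qquad\sum_{n,j}\|g_{n,j}\|^2=\|f\|^2 .
\]
Let $f_M$ be the partial sum over $I_M$, and put $y_M(\omega)=(g_{n,j}(T^n\omega))_{(n,j)\in I_M}$. The component of $f_M$ in $\cE_\omega$ is $\Psi_{M,\omega}y_M(\omega)$. Because $\lambda$ is invariant, $\int\|y_M\|^2\,d\lambda\leq\|f\|^2$. We use $y=\theta y_M(\omega)$ in \eqref{ridge}, with $\theta=u/(1+u)$, then integrate and let $M\to\infty$. This gives
\[
\langle Rf,f\rangle\leq\big((1-\theta)^2+u^{-1}\theta^2\big)\|f\|^2=\frac{\|f\|^2}{1+u}.
\]
Hence $\|R_\omega\|\leq1/(1+u)$ outside a null set, which we may choose independently of $u\in\N$.

Fix $\omega$ outside this set, and an isometry $Y:\C^k\to\cE_\omega$. For each $u$ we have $Y^*R_{M,\omega}Y\leq1/u$ when $M$ is large, because $\C^k$ is finite-dimensional. Put $Z=u\Psi_{M,\omega}^*R_{M,\omega}Y$. By \eqref{ridge},
\[
\|Yx-\Psi_{M,\omega}Zx\|^2+u^{-1}\|Zx\|^2\leq u^{-1}\|x\|^2\quad\text{for $x\in\C^k$.}
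\]
So $Z$ is a contraction and $\|Y-\Psi_{M,\omega}Z\|\leq u^{-1/2}$. Lemma~\ref{monotone} gives $\Delta_t(\Psi_{M,\omega}Z)\leq\Lambda_t(\omega)$. The result follows from the continuity of $\Delta_t$ on letting $u\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mass}]
Fix $\omega$ as in Lemma~\ref{lower}. Let $p\in\N$ and $m_p=\min(m,p)$. The subspace $\bigoplus_{i\leq p}L^2(\sigma_i,\lambda_\omega)$ of $\cE_\omega$ has dimension $\int m_pJ\,d\lambda_\omega$. Let $k$ be a nonnegative integer not exceeding this dimension, and let $Y$ be an isometry of $\C^k$ into the subspace.

The matrix $h(\zeta)=Y(\zeta)^*Y(\zeta)$ has rank at most $m_p(\zeta)$, and $\int\operatorname{tr}h\,d\lambda_\omega=k$. Applying $\log(1+ts)\leq\log(1+t)+s$ to its nonzero eigenvalues gives
\[
\Lambda_t(\omega)\geq\Delta_t(Y)\geq\Big(k-\int m_p\,d\lambda_\omega\Big)\log(1+t)-k .
\]
Divide by $\log(1+t)$, let $t\to\infty$ through the integers, and then take suprema over $k$ and $p$. We obtain
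\[
\liminf_{t\to\infty}\frac{\Lambda_t(\omega)}{\log(1+t)}\geq\int(J-1)m\,d\lambda_\omega .
\]
Fatou's lemma and Lemma~\ref{upper} now give $\int(J-1)m\,d\lambda\leq\int\wm\,d\lambda$.
\end{proof}

\section{Examples}\label{secex}

We identify $\widehat\Z$ with $[-\frac12,\frac12)$. In the first three examples $\Gamma=\Z$, $\alpha$ is multiplication by $2$, and $\lambda$ is Lebesgue measure.

\begin{example}
Let $m=2$ on the intervals $[\frac12 4^{-k},4^{-k})$, $k\geq1$, and $m=1$ elsewhere. Then $m\leq2\leq m^\alpha$, so $m$ is the multiplicity function of a GMRA. On these intervals $\wm=0$. Thus every neighbourhood of $0$ contains intervals where $m-\wm=2$ and intervals where $m=1$, and no integer $a$ satisfies the hypothesis of \cite[Theorem~3]{blmpr}.
\end{example}

\begin{example}
The constant pair $(m,\wm)=(\infty,1)$ satisfies \eqref{cons}, so $\U$ is not empty. It fails \eqref{integral}, so no element of $\U$ is pure. Each $\rho_m\circ\alpha^n$ is a multiple of $\rho_{\wm}$, so conditions (i) and (ii) of Theorem~\ref{bounded} both hold. The bound on the multiplicity in that theorem therefore cannot be dropped.
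\end{example}

\begin{example}\label{averaging}
By Theorem~\ref{classical}, there is a GMRA with $m\equiv\infty$ and $\wm(x)=\lfloor1/|x|\rfloor$. Let $Q_n$ be the projection onto $W_{-n}$, and let
\[
\overline Q_n=2^{-n}\sum_{\gamma=0}^{2^n-1}\pi_\gamma^*Q_n\pi_\gamma .
\]
For an orthonormal wavelet in $L^2(\R)$, the sum $\sum_{n\geq1}\overline Q_n$ is the projection onto $V_0$, and \eqref{integral} follows by taking traces (see \cite{rs}). We show that this formula fails in the present GMRA.

Let $F_n=\{|x|\geq4^{-n}\}$ and $E=\bigcap_{n\geq1}T^{-n}F_n$, so that $\lambda(E)\geq\frac13$. Let $\xi_i$ be the constant coordinate sections of $V_0=L^2(\lambda;\ell^2)$. The operator $\overline Q_n$ is positive and commutes with $\pi$, and the vectors $\delta^n\pi_\gamma\xi_i$, for $i\geq1$ and $0\leq\gamma<2^n$, are orthonormal in almost every fibre of $V_n$. Since $E\subset T^{-n}F_n$, Bessel's inequality gives
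\[
\sum_i\langle\overline Q_n\chi_E\xi_i,\chi_E\xi_i\rangle
\leq2^{-n}\sum_{i,\gamma}\|\chi_{F_n}P_{W_0}\delta^n\pi_\gamma\xi_i\|^2
\leq2^{-n}\int_{F_n}\wm\,d\lambda .
\]
The last integral is at most $2n\log4$, so the right-hand side is summable in $n$. Hence $\sum_n\langle\overline Q_n\chi_E\xi_i,\chi_E\xi_i\rangle\to0$ as $i\to\infty$, although $\|\chi_E\xi_i\|^2\geq\frac13$. So $\sum_n\overline Q_n$ is not even bounded below on $V_0$.
\end{example}

\begin{example}
Let $\alpha$ be multiplication by $3$ on $\Z$, and let $\lambda$ be the middle-thirds Cantor measure, taken modulo $1$. Then $J\equiv2$, and Theorem~\ref{main} says that a constant pair is realizable exactly when $\wm=m$. If instead $\lambda$ is the point mass at the trivial character, then $J\equiv1$. Now $(\infty,1)$ is realizable, by the unilateral shift, while $(1,0)$ satisfies (a) and (b) but not (c).
\end{example}

\begin{example}
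Let $\Gamma=\Z^2$, let $\alpha(k,l)=(2k,l)$, and let $\lambda$ be Haar measure. The pair $m\equiv\infty$, $\wm(x,y)=\lfloor1/|y|\rfloor$ satisfies \eqref{cons} and \eqref{integral}. It is not realizable, because (b) fails on the invariant set $\{|y|>\frac14\}$. So outside the classical setting, the integral condition has to be tested on every invariant set.
\end{example}

\end{document}
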